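\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{[\![ #1 ]\!]}

\begin{document}

\title[Thresholds for the wave CMC equation]{Energy-Momentum Thresholds for the Constant Mean Curvature Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns blow up and scattering for the wave constant mean curvature (CMC) equation
\begin{equation} \label{eq:cmc}
-\partial_t^2 u + \Delta u = 2 u_x \wedge u_y, \qquad u \colon [0,T) \times \R^2 \to \R^3.
\end{equation}
We write $X=(x,y)$, $r=|X|$, $\partial u=(u_t,\nabla u)$, and $\|\cdot\|$ for the norm of $L^2(\R^2)$. A \emph{finite energy solution} is a smooth solution whose initial data $(u_0,u_1)$ satisfy $\nabla u_0, u_1 \in L^2$. Such a solution conserves its energy and momentum,
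$$
E = \frac12 \|\partial u\|^2 + V(u), \qquad P = (P^1,P^2)= -\int u_t \cdot \nabla u,
$$
where $V(u) = \frac23 \int u \cdot (u_x \wedge u_y)$.

The stationary solutions were classified by Brezis-Coron \cite{BC}. The ground state $W=(2x,2y,r^2-1)/(1+r^2)$ has $E=4\pi/3$ and $\|\nabla W\|^2=8\pi$. Chanillo-Yung \cite[Theorem 7]{CY1} proved that a compactly supported smooth solution has $T<\infty$ when
\begin{equation} \label{eq:CY}
E < 4\pi/3 \quad \text{and} \quad \|\nabla u_0\|^2 > 8\pi.
\end{equation}
This is the analog of one half of the dichotomy of Kenig-Merle \cite{KM} for the energy critical focusing wave equation. In \cite{CY2} they excluded self-similar blow up, and proposed carrying the method of \cite{KM} over to (\ref{eq:cmc}). We know of no later improvement of (\ref{eq:CY}). Below we find the sharp thresholds when momentum is taken into account. We also show that the other half of the dichotomy, global existence with scattering, is true for equivariant data and false in general.

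Although (\ref{eq:cmc}) is not Lorentz invariant, it has travelling waves. For $0 \le v<1$ and $s=\sqrt{1-v^2}$, substitution shows that
$$
W_v(t,x,y) = s\, W\Big(\frac{x-vt}{s},y\Big)
$$
is a solution. Its energy, momentum and gradient have sizes
$$
E_v = \frac{4\pi}{3}s(1+2v^2), \qquad P_v = 4\pi vs, \qquad \|\nabla W_v\|^2 = 4\pi(s+s^3).
$$
As $v$ runs from $0$ to $1/\sqrt2$, $E_v$ increases from $4\pi/3$ to $4\sqrt2\pi/3$, and $P_v$ from $0$ to $2\pi$. Both then decrease, and tend to $0$ as $v \to 1$. The slow waves give our first theorem.

\begin{thm} \label{thm:main}
Let $0 \le v \le 1/\sqrt2$, and let $u$ be a finite energy solution with
$$
|P| \ge P_v, \qquad E<E_v, \qquad \|\nabla u_0\| \ge \|\nabla W_v\|.
$$
Then $T<\infty$. If the data have compact support, the same holds when $E=E_v$.
\end{thm}

For $v=0$ this removes the support hypothesis from the theorem of \cite{CY1}, and adds the endpoint $E=4\pi/3$ when that hypothesis is kept. For $P \neq 0$ it weakens both inequalities in (\ref{eq:CY}), and it reaches $\sqrt2$ times the ground state energy. The bound $E_v$ is optimal for every $v$, since $W_v$ is global and satisfies the three conditions with equality. The endpoint statement is analogous to a result of Duyckaerts-Merle \cite{DM}.

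The fast waves give a criterion that involves conserved quantities alone. Let
$$
E_*(p) = \begin{cases} E_v & \text{if } p=P_v \text{ with } 1/\sqrt2 \le v \le 1,\\[2pt] \frac{2\sqrt2}{3}\,p & \text{if } p \ge 2\pi. \end{cases}
$$

\begin{thm} \label{thm:min}
A finite energy solution with $E<E_*(|P|)$ has $T<\infty$. If $0 \le p \le 2\pi$ or $p \in 2\pi\mathbb{N}$, there is a global solution with $|P|=p$ and $E=E_*(p)$. For every other $p>0$ there is one with $|P|=p$ and $E<E_*(p)+4\sqrt2\pi/3$.
\end{thm}

Both theorems come from an inequality satisfied by all global solutions (Proposition~\ref{prop:key}). Its proof begins with Levine's concavity argument \cite{Le}, localized as in Duyckaerts-Kenig-Merle \cite{DKM}. To reach $v=1/\sqrt2$ we add a virial identity in the direction transverse to $P$. Related devices appear in Saut \cite{Sa} and Ohta-Todorova \cite{OT}. Here the boundary term of that identity is as large as the main terms, and we control it by momentum conservation across the lines $y/t=\text{const}$.

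Next we consider data with small gradient. For an integer $k \ge 1$, a map is \emph{$k$-equivariant} if in polar coordinates $(r,\omega)$ it has the form
\begin{equation} \label{eq:equi}
u = (f(t,r)\cos k\omega,\ f(t,r)\sin k\omega,\ g(t,r)).
\end{equation}
Data in $C_c^\infty$ have a unique maximal smooth solution, which inherits this symmetry. We say that $u$ \emph{scatters} if $T=\infty$ and $\|\partial(u-u_L)(t)\| \to 0$ for some finite energy solution $u_L$ of the linear wave equation.

\begin{thm} \label{thm:dich}
Let $u$ be the maximal solution with $k$-equivariant data in $C_c^\infty$, and suppose $E \le 4\pi k/3$. Then either $\|\nabla u_0\|^2<8\pi k$ and $u$ is global and scatters, or $\|\nabla u_0\|^2>8\pi k$ and $T<\infty$.
\end{thm}

The scattering half follows from a criterion that is valid at all energies.

\begin{thm} \label{thm:cyl}
Let $u$ be the maximal solution with $k$-equivariant data in $C_c^\infty$. If $\limsup_{t \to T}\|f(t)\|_{L^\infty}<1$, then $u$ is global and scatters.
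\end{thm}

For the proof we replace $g$ by a potential. This gives a system with positive energy density and flux. We then adapt methods developed for symmetric wave maps by Christodoulou and Tahvildar-Zadeh \cite{CT1,CT2}, Shatah and Tahvildar-Zadeh \cite{ST}, and Struwe \cite{St}; see also \cite{AGS,CKLS}.

Finally, neither the energy bound nor the symmetry can be relaxed.

\begin{thm} \label{thm:ex}
Let $\varepsilon>0$.

{\rm (a)} Some $1$-equivariant data in $C_c^\infty$ with $E<4\pi/3+\varepsilon$ and $\|\nabla u_0\|^2>8\pi$ have a global solution that scatters.

{\rm (b)} Some data in $C_c^\infty$ with $\|\partial u(0)\|<\varepsilon$ have a maximal solution that does not scatter.
\end{thm}

Thus, in the class of \cite{CY1}, the largest energy interval on which $\|\nabla u_0\|^2>8\pi$ forces blow up is $E \le 4\pi/3$. Two questions are not settled here. We do not find the exact least energy of a global solution when $|P|>2\pi$ and $|P| \notin 2\pi\mathbb{N}$. Nor do we decide whether the solutions in (b) are global.

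\section{Preliminaries}

We collect here the quoted results and three general lemmas. Constants may depend on $v$ and $k$, and $B_R=\{r \le R\}$.

The cubic form $V$ extends continuously from $C_c^\infty$ to $\dot H^1$ (modulo constants). Its derivative is $V'(u)\varphi = 2\int \varphi \cdot (u_x \wedge u_y)$ for compactly supported Lipschitz $\varphi$. The sharp isoperimetric inequality (see \cite{We} and \cite[Lemma 1]{CY1}) reads
\begin{equation} \label{eq:iso}
|V(U)| \le \frac{\|\nabla U\|^3}{3\sqrt{8\pi}}, \quad \text{so that} \quad D(U) := V(U)+\frac{\|\nabla U\|^3}{3\sqrt{8\pi}} \ge 0.
\end{equation}
Its stability is \cite[Theorem 1.4]{LZ} (see also \cite[Theorem 1.3]{GLZ}). After stereographic projection, the case we need is the following.

\begin{prop}[Luckhaus-Zemas] \label{prop:LZ}
There are $C,d_0>0$ with the following property. If $1 \le \|\nabla U\| \le 10$ and $D(U) \le d^2$ with $0<d \le d_0$, then $\|\nabla(U-Z)\| \le Cd$, where $Z$ is a constant multiple of a conformal diffeomorphism $\R^2 \cup \{\infty\} \to \mathbb{S}^2$ of either orientation.
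\end{prop}

\begin{lem} \label{lem:conc}
Suppose in addition that $U$ is supported in $B_R$ and $d$ is small. Then for some $X_0$,
$$
\|U\| \le \big\| |X-X_0|\nabla U\big\| \lesssim Rd^{1/2}, \qquad \int |X-X_0|\,|U_x \cdot U_y| \lesssim Rd^{3/2}.
$$
In particular $D(U)>0$ for every compactly supported $U \neq 0$.
\end{lem}

\begin{proof}
We have $Z_x \cdot Z_y=0$ and $|\nabla Z| \simeq \lambda/(\lambda^2+|X-X_0|^2)$ for some $\lambda$ and $X_0$. Since $\int_{r>R}|\nabla Z|^2 \lesssim d^2$, necessarily $|X_0| \le R$ and $\lambda \lesssim Rd$. Hence $\int_{B_R}|X-X_0|^2|\nabla Z|^2 \lesssim R\lambda \lesssim R^2d$, which gives the weighted bound for $\nabla U$. The bound for $\|U\|$ follows from $\|U\|^2=-\int U \cdot ((X-X_0)\cdot\nabla U)$. For the third bound use
$$
|U_x \cdot U_y| \lesssim |\nabla(U-Z)|\,\big(|\nabla U|+|\nabla (U-Z)|\big) \quad \text{on } B_R.
$$
If $D(U)=0$, we normalize $\|\nabla U\|=1$ and let $d \to 0$ to get a contradiction.
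\end{proof}

We will also use radiation fields; see \cite{Fr} and \cite[Theorem 1.1]{CL}. The last assertion below can be read off from the Fourier formula for $\mathcal{R}$ in \cite{CL}.

\begin{prop}[Friedlander, C\^ote-Laurent] \label{prop:rad}
For each finite energy linear wave $u_L$ there is $\mathcal{R} \in L^2(\R \times \mathbb{S}^1)$ such that
$$
\big\|\partial u_L(t) - r^{-1/2}(-1,X/r)\,\mathcal{R}(r-t,X/r)\big\| \to 0 \quad \text{as } t \to \infty.
$$
Every $\mathcal{R} \in L^2(\R \times \mathbb{S}^1)$ arises in this way.
\end{prop}

Smooth solutions of (\ref{eq:cmc}) obey finite speed of propagation. If the maximal solution with $C_c^\infty$ data has $T<\infty$, then
\begin{equation} \label{eq:cont}
\sup_{t<T}\|\nabla u(t)\|_{H^1}=\infty.
\end{equation}
Otherwise the Brezis-Gallou\"et inequality gives $\|\nabla u\|_{L^\infty} \lesssim \log(2+\|\partial u\|_{H^2})$, and the energy estimate $\frac{d}{dt}\|\partial u\|_{H^m} \lesssim \|\nabla u\|_{L^\infty}\|\partial u\|_{H^m}$ bounds all Sobolev norms.

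Since $u_x \wedge u_y$ is orthogonal to $u_x$ and $u_y$, momentum is conserved locally just as for linear waves:
\begin{equation} \label{eq:mom}
\partial_t p^i+\partial_j S^{ij}=0, \quad p^i=-u_t \cdot \partial_i u, \quad S^{ij}=\partial_i u \cdot \partial_j u+\tfrac12\delta_{ij}(|u_t|^2-|\nabla u|^2).
\end{equation}
For compactly supported solutions we also have, as in \cite{CY1},
\begin{equation} \label{eq:lev}
\frac{d}{dt}\,2\int u \cdot u_t = 2\|u_t\|^2-2\|\nabla u\|^2-6V(u) = 5\|u_t\|^2+\|\nabla u\|^2-6E.
\end{equation}
The next lemma is our substitute for compact support.

\begin{lem} \label{lem:ext}
There is an absolute constant $\varepsilon_0>0$ such that for every smooth solution and every $R>0$,
$$
\int_{r>R}|\partial u(0)|^2 \le \varepsilon \le \varepsilon_0 \quad \text{implies} \quad \int_{r>R+t}|\partial u(t)|^2 \le 2\varepsilon.
$$
A finite energy solution has $\partial u \in C([0,T);L^2)$, and conserves $E$ and $P$.
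\end{lem}

\begin{proof}
Let $\tau \colon \R^2 \to [0,T)$ be compactly supported and $1$-Lipschitz. Put $U(X)=u(\tau(X),X)$ and $q_\tau=|\nabla U|^2+(1-|\nabla\tau|^2)|u_t(\tau,X)|^2$. If $\bar u \in \dot H^1$ equals $u_0$ on the support of $\tau$, then
\begin{equation} \label{eq:flux}
\frac12\int (q_\tau-q_0) = -2\iint_{0<t<\tau} u_t \cdot (u_x \wedge u_y) = V(\bar u)-V(\bar u+U-u_0).
\end{equation}
The first equality is the usual energy identity. For the second, replace $\tau$ by $\sigma\tau$ and differentiate in $\sigma \in [0,1]$, noting that $u_t \cdot (U_x \wedge U_y)=u_t \cdot (u_x \wedge u_y)$.

We may assume $\varepsilon>0$. Take $\tau=\min\{t,(r-R)_+,(L-r)_+\}$, and let $\bar u$ extend $u_0|_{r>R}$ by inversion, so that $\|\nabla \bar u\|^2 \le 2\varepsilon$. By (\ref{eq:flux}) and (\ref{eq:iso}), the continuous function $Q(t)=\int_{R<r<L}q_\tau$ satisfies $Q(0) \le \varepsilon$ and $Q \le \varepsilon+C(Q+\varepsilon)^{3/2}$. Thus $Q \le 2\varepsilon$, and letting $L \to \infty$ gives the first claim.

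The tails of $\partial u$ are therefore small, uniformly on compact time intervals. This gives continuity in $L^2$, and with (\ref{eq:mom}) the conservation of $P$. For $E$, use (\ref{eq:flux}) with $\tau=\min\{t,(L-r)_+\}$ and $\bar u=u_0$. The bound for $Q$ with $R=L-2t$ shows that $\int_{r>L-t}q_\tau \to 0$ as $L \to \infty$, so $E(t)=E(0)$.
\end{proof}

The endpoint cases will use an elementary differential inequality.

\begin{lem} \label{lem:ode}
On $[0,T)$ let $R>0$, $|R'| \le 1$ and $\int_0^T dt/R=\infty$. Suppose $M' \ge \Gamma>0$. Suppose also that there are $\gamma,\Gamma_0,C>0$ such that $|M| \le CR\,\Gamma^{1+\gamma}$ whenever $\Gamma \le \Gamma_0$. Then $\liminf_{t \to T}\Gamma>0$.
\end{lem}

\begin{proof}
We work near $T$, where $M$ does not vanish. Let $\mu=|M|/R$, so that $R\mu'=\operatorname{sgn}(M)M'-R'\mu$. There are $c,\mu_0>0$ such that $\Gamma-\mu \ge c\mu^{1/(1+\gamma)}$ whenever $\mu \le \mu_0$. If $M>0$, then $\mu$ increases at such times. If $M<0$ and $\mu \le \mu_0$ at one time, then $R\mu' \le -c\mu^{1/(1+\gamma)}$ afterwards, and $\mu$ would vanish before $T$. In both cases $\liminf \mu>0$, and hence $\liminf\Gamma>0$.
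\end{proof}

\section{Solutions without symmetry}

Throughout this section $0 \le v \le 1/\sqrt2$, $s=\sqrt{1-v^2}$ and $\theta=2v^2 \in [0,1]$.

\subsection{Variational estimates at fixed momentum}

At a time when $u$ is not constant, write $\|u_x\|^2=4\pi a$ and $\|u_y\|^2=4\pi b$, with $a,b>0$. Set
$$
U(x,y)=u(t,\sqrt{b/a}\,x,y), \qquad c=\frac{P^1}{4\pi a}.
$$
Then $V(U)=V(u)$, $\|\nabla U\|^2=8\pi\sqrt{ab}$, and $u_t+cu_x$ is orthogonal to $u_x$ in $L^2$. Hence
\begin{equation} \label{eq:dec}
E = \frac{(P^1)^2-P_v^2}{8\pi a}+\frac12\|u_t+cu_x\|^2+D(U)+4\pi F(a,b),
\end{equation}
where
$$
F(a,b)=\frac{v^2s^2}{2a}+\frac{a+b}{2}-\frac23(ab)^{3/4}.
$$
The function $F(a,\cdot)$ is strictly convex, with its minimum at $b=a^3$. The minimum value $G(a)$ satisfies
\begin{equation} \label{eq:G}
G(a)=\frac{v^2s^2}{2a}+\frac a2-\frac{a^3}{6}, \quad G'(a)=-\frac{(a^2-s^2)(a^2-v^2)}{2a^2}, \quad 4\pi G(s)=E_v.
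\end{equation}

\begin{lem} \label{lem:trap}
If $4\pi F(a,b)<E_v$, then either $a>s$ and $b>s^3$, or $a<s$ and $b<s^3$.
\end{lem}

\begin{proof}
The point $(s,s^3)$ is critical for $F$. If $(a-s)(b-s^3) \le 0$, the product of the two coordinates is concave on the segment from $(s,s^3)$ to $(a,b)$. Then $F$ is convex on this segment, so $F(a,b) \ge F(s,s^3)=G(s)$.
\end{proof}

\subsection{Time averages of global solutions}

Let $w=u_t+vu_x$ and
$$
\Gamma(t)=\|w\|^2+(1-\theta)\big(s^2\|u_x\|^2+\|u_y\|^2-8\pi s^3\big).
$$
Expanding the squares gives
$$
5|u_t|^2+|\nabla u|^2=(5-\theta)(|w|^2+2vp^1)+(1-\theta)(s^2|u_x|^2+|u_y|^2)+2\theta S^{22}.
$$
Also $6E_v=2(5-\theta)vP_v+8\pi(1-\theta)s^3$. Therefore
\begin{equation} \label{eq:alg}
5\|u_t\|^2+\|\nabla u\|^2-6E_v = 2(5-\theta)v(P^1-P_v)+\Gamma+(4-\theta)\|w\|^2+2\theta\int S^{22}.
\end{equation}

\begin{prop} \label{prop:key}
Every finite energy solution with $T=\infty$ satisfies
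$$
6(E-E_v) \ge 2(5-\theta)v(P^1-P_v)+\liminf_{t \to \infty}\Gamma(t).
$$
\end{prop}

\begin{proof}
Let $N(t)=1+\|\partial u(t)\|^2$. We take $t \ge 1$, and $o(\cdot)$ refers to $t \to \infty$. By Lemma~\ref{lem:ext},
\begin{equation} \label{eq:out}
\int_{r>\lambda t}|\partial u|^2=o(1) \quad \text{for every } \lambda>1.
\end{equation}

\emph{Step 1: $N$ is bounded on average.}
Let $\varphi$ be a smooth cutoff that equals $1$ on $B_2$ and is supported in $B_3$. Let $\bar u(t)$ be the mean of $u(t)$ over $2t<r<3t$, and let $\tilde u=\varphi(X/t)(u-\bar u(t))$. The derivative $\bar u'$ is the mean of $u_t+t^{-1}X\cdot\nabla u$ over the same annulus. So (\ref{eq:out}) and Poincar\'e's inequality give $\|\partial(\tilde u-u)\|=o(1)$. Define
$$
z=2\int \tilde u \cdot u_t, \qquad \ell=(1+\|\tilde u\|^2)^{1/2}, \qquad h=\frac{z}{2\ell}.
$$
We have $V'(u)\tilde u=3V(u)+o(N)$ and $\int \tilde u \cdot \tilde u_x=0$. Computing as in (\ref{eq:lev}), we find
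\begin{equation} \label{eq:z}
\begin{gathered}
z'=5\|u_t\|^2+\|\nabla u\|^2-6E+o(N),\\
\ell'=h+o(1), \qquad |h| \le \|u_t\|, \qquad |h| \le \|w\|+o(1).
\end{gathered}
\end{equation}
Thus $2\ell h'=z'-2h\ell' \ge \frac{11}{4}h^2-C$ for large $t$. Suppose $h$ exceeds a sufficiently large constant at one such time. From then on $h$ increases, $\ell' \ge h/2$, and $\ell h' \ge \frac54 h\ell'$. It follows that $\ell' \gtrsim \ell^{5/4}$, which is impossible on a half-line. Hence $h$ is bounded above, so $\ell \lesssim t$ and $z \le Ct$. Since $z' \ge N/2-C$, we conclude that
$$
\ell(t)+|z(t)|+\int_1^t N \lesssim t.
$$

\emph{Step 2: logarithmic averages.}
Choose $T_n \to \infty$ with $N(T_n)$ bounded. For measurable $H=O(N)$ put
$$
\av{H}=\lim_n \frac{1}{\log T_n}\int_1^{T_n}H(t)\,\frac{dt}{t},
$$
the limit being taken along a fixed free ultrafilter. It is finite by Step 1. This average is linear and positive, and it vanishes if $H=o(N)$. Moreover $\av{tH'}=0$ if $H$ and $tH'$ are $O(N)$. Taking $H=z/t$ and $H=\ell^2/t^2$ gives $\av{z'}=\av{z/t}=2\av{\ell^2/t^2}$. But $z/t \le h^2+\ell^2/t^2$, so $\av{z'} \le 2\av{h^2}$. By (\ref{eq:z}),
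\begin{equation} \label{eq:av1}
6E \ge \av{5\|u_t\|^2+\|\nabla u\|^2-2\|w\|^2}.
\end{equation}

\emph{Step 3: the transverse stress.}
Let $\eta=y/t$. If $Q$ is a quadratic form in $\partial u$ whose coefficients are bounded continuous functions of $\eta$, put $\Av{Q}=\av{\int Q}$. By (\ref{eq:out}), this depends only on the coefficients on $[-1,1]$. We may therefore use any coefficients that are continuous on $[-1,1]$, and $\Av{Q} \ge 0$ if $Q \ge 0$ there.

Let $\psi \in C_c(\R)$, $\Psi'=\psi$ and $H=\int\Psi(\eta)p^i$. By (\ref{eq:mom}), $tH'=\int\psi(\eta)(S^{i2}-\eta p^i)$, and this has average zero. In terms of $n=u_y+\eta u_t$, the cases $i=1,2$ say that
\begin{equation} \label{eq:slab}
\Av{\psi\, u_x \cdot n}=0, \qquad \Av{\psi\,(|u_x|^2-|n|^2)}=\Av{\psi\,(1-\eta^2)|u_t|^2}
\end{equation}
for all $\psi \in C[-1,1]$. With $\psi=1$ and $i=2$ we also get
$$
\Av{S^{22}}=\Av{\eta p^2}=\Av{\eta^2|u_t|^2-\eta\, u_t \cdot n}.
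$$
Now let $\mu=1+2\theta\eta^2$ and $q=u_t+(v/\mu)u_x$. Because $\theta=2v^2$,
$$
|w|^2+2\theta\eta^2|u_t|^2=\mu|q|^2+\theta^2\eta^2\mu^{-1}|u_x|^2.
$$
Using the two identities in (\ref{eq:slab}) in turn, we obtain
\begin{align*}
\Av{|w|^2+2\theta S^{22}} &= \Av{\mu|q|^2-2\theta\eta\, q \cdot n+\theta^2\eta^2\mu^{-1}|u_x|^2} \\
&\ge \Av{\theta^2\eta^2\mu^{-1}(|u_x|^2-|n|^2)} \ge 0.
\end{align*}
Insert (\ref{eq:alg}) into (\ref{eq:av1}). Apart from $\Gamma$, the coefficient of $\|w\|^2$ is $2-\theta \ge 1$, so the last inequality completes the proof.
\end{proof}

\subsection{Finite time blow up}

Rotating the plane, we assume $P=(|P|,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $T=\infty$. By (\ref{eq:dec}), $4\pi F(a,b)<E_v$ whenever $u(t)$ is not constant. If $E=E_v$, this uses $D(U)>0$, from Lemma~\ref{lem:conc}. Initially $a+b \ge s+s^3$. By Lemma~\ref{lem:trap} and continuity, $a>s$ and $b>s^3$ for all $t$, and so $\Gamma \ge 0$. Proposition~\ref{prop:key} now gives a contradiction, unless $E=E_v$ and $P^1=P_v$.

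In this remaining case $u(t)$ is supported in $B_R$ with $R=R_0+t$. Let
$$
M=2\int u \cdot u_t+2\theta\int y\, u_t \cdot u_y.
$$
By (\ref{eq:mom}), (\ref{eq:lev}) and (\ref{eq:alg}), $M'=\Gamma+(4-\theta)\|w\|^2$. Put $\delta=a-s>0$. Since $\int w \cdot u_x=4\pi v\delta$, the Cauchy-Schwarz inequality gives
$$
\Gamma \ge \frac{4\pi v^2\delta^2}{s+\delta}+4\pi(1-\theta)s^2\delta>0.
$$
Consider a time at which $\Gamma$ is small. Then $(1-\theta)\delta+\delta^2 \lesssim \Gamma$. As $s^2-v^2=1-\theta$, (\ref{eq:dec}) and (\ref{eq:G}) yield
$$
\|u_t+cu_x\|^2+D(U)+\big(F(a,b)-G(a)\big) \lesssim G(s)-G(a) \lesssim (1-\theta)\delta^2+\delta^3 \lesssim \Gamma^{3/2}.
$$
In particular $(a,b)$ is close to $(s,s^3)$. So Lemma~\ref{lem:conc} applies to $U$ with $d=C\Gamma^{3/4}$. Up to constants its conclusions hold for $u$ as well, with some center $(x_0,y_0)$. Using $P^2=0$ and $\int u \cdot u_x=0$, we write
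$$
M=2\int \big(u+\theta(y-y_0)u_y\big)\cdot(u_t+cu_x)-2\theta c\int (y-y_0)\,u_x \cdot u_y.
$$
Thus $|M| \lesssim Rd^{3/2} \lesssim R\,\Gamma^{9/8}$. Lemma~\ref{lem:ode} gives $\liminf\Gamma>0$, which contradicts Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $u$ be global. Proposition~\ref{prop:key} with $v=1/\sqrt2$ gives $E \ge \frac{2\sqrt2}{3}|P|$. This is the claim when $P=0$ or $|P| \ge 2\pi$. Otherwise $|P|=P_v$ with $0<v<1/\sqrt2$. The fast wave with this momentum has speed $s$, so by (\ref{eq:G}),
$$
E_*(|P|)=4\pi G(v)=4\pi\min_{(0,s]}G \le E_v.
$$
If $E<E_*(|P|)$, then $a+b<s+s^3$ at $t=0$ by Theorem~\ref{thm:main}, and so $a<s$ by Lemma~\ref{lem:trap}. But then (\ref{eq:dec}) gives $E \ge 4\pi G(a) \ge E_*(|P|)$, a contradiction.

For the examples, replace $W$ in the definition of $W_v$ by its composition with $x+iy \mapsto (x+iy)^n$. This gives a travelling wave with energy $nE_v$ and momentum $nP_v$. Given $p>0$, take $n=\lceil p/2\pi\rceil$ and $v \ge 1/\sqrt2$ with $nP_v=p$, and recall that $E_v \le 4\sqrt2\pi/3$. For $p=0$ take $u=0$.
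\end{proof}

\section{Equivariant solutions}

\subsection{The reduced system}

Let $u$ be a maximal solution of the form (\ref{eq:equi}) with $C_c^\infty$ data, and write $\Box=\partial_t^2-\partial_r^2-r^{-1}\partial_r$. Then $|u_x \wedge u_y|=k|f||u_r|/r$, and (\ref{eq:cmc}) becomes
$$
\Box f+\frac{k^2}{r^2}f=\frac{2k}{r}fg_r, \qquad \Box g=-\frac{2k}{r}ff_r.
$$
Since $V(u)=-2\pi k\int_0^\infty f^2g_r\,dr$, we have
\begin{equation} \label{eq:Eeq}
E=\pi\int_0^\infty\Big(f_t^2+g_t^2+\Big(g_r-\frac{kf^2}{r}\Big)^2+f_r^2+\frac{k^2f^2(1-f^2)}{r^2}\Big)r\,dr.
\end{equation}
Let $\rho=\|f(t)\|_{L^\infty}$. As $f$ vanishes at $0$ and at $\infty$, the arithmetic-geometric mean inequality gives
\begin{equation} \label{eq:bog}
\pi\int_0^\infty\Big(f_r^2+\frac{k^2f^2(1-f^2)}{r^2}\Big)r\,dr \ge \frac{4\pi k}{3}\big(1-(1-\rho^2)^{3/2}\big) \quad \text{if } \rho \le 1.
\end{equation}

Now define the potential $\chi(t,r)=r^{-1}\int_0^r g_t(t,\sigma)\,\sigma\,d\sigma$. The function $\chi e^{i\omega}$ is smooth on $[0,T)\times\R^2$, and
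$$
\chi_r+\chi/r=g_t, \qquad \chi_t=g_r-kf^2/r.
$$
Hence $\phi=(f,\chi)$ solves
\begin{equation} \label{eq:sys}
\Box f+\frac{k^2}{r^2}(f-2f^3)=\frac{2k}{r}f\chi_t, \qquad \Box\chi+\frac{\chi}{r^2}=-\frac{2k}{r}ff_t,
\end{equation}
and
\begin{equation} \label{eq:hardy}
\int_0^R g_t^2\,r\,dr=\int_0^R\Big(\chi_r^2+\frac{\chi^2}{r^2}\Big)r\,dr+\chi(t,R)^2.
\end{equation}
Put $\Pi=k^2f^2(1-f^2)+\chi^2$ and
$$
e=\frac12\Big(|\phi_t|^2+|\phi_r|^2+\frac{\Pi}{r^2}\Big), \qquad m=\phi_t \cdot \phi_r, \qquad \M(t,R)=\int_0^R e\,r\,dr.
$$
From (\ref{eq:sys}) we compute $\partial_t(re)=\partial_r(rm)$ and
\begin{equation} \label{eq:L}
\partial_t(rm)-\partial_r(re)=\frac{|\phi_r|^2-|\phi_t|^2}{2}+\frac{\Pi}{2r^2}-\frac{\Pi_r}{r}+2kf(f_r\chi_t-\chi_rf_t).
\end{equation}

Until Theorem~\ref{thm:cyl} is proved, we assume its hypothesis. After shifting time, $\sup|f|<1$ on $[0,T)\times\R^2$. Constants may depend on this supremum and on $E$. Then
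$$
|\partial u|^2 \lesssim e \simeq |\phi_t|^2+|\phi_r|^2+|\phi|^2/r^2, \qquad |\phi|^2 \lesssim \M \le E/2\pi.
$$
Define $A,B \ge 0$ by $A^2=r(e+m)$ and $B^2=r(e-m)$. The right side of (\ref{eq:L}) is bounded by a multiple of $(|\phi_t+\phi_r|+|\phi|/r)(|\phi_t-\phi_r|+|\phi|/r)$, hence of $AB/r$. Therefore
\begin{equation} \label{eq:AB}
(\partial_t+\partial_r)\M=A^2, \qquad (\partial_t-\partial_r)\M=-B^2, \qquad |(\partial_t-\partial_r)A| \lesssim B/r.
\end{equation}

\subsection{Non-concentration of energy}

By (\ref{eq:AB}), the following monotone limits exist:
$$
\M_*=\lim_{t \to T}\M(t,T-t) \ \text{ if } T<\infty, \qquad \M_*=\lim_{R \to \infty}\lim_{t \to \infty}\M(t,t-R) \ \text{ if } T=\infty.
$$

\begin{prop} \label{prop:nc}
In both cases $\M_*=0$.
\end{prop}

\begin{proof}
If $T<\infty$, replace $u(t)$ by $u(T-t)$. In both cases we then work in the cone $r \le t$, with $t \to t_*$, where $t_*=0$ or $t_*=\infty$ respectively.

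\emph{Step 1.} We show that
\begin{equation} \label{eq:ss}
\M(t,\lambda t) \to \M_* \quad \text{for every } \lambda \in (0,1).
\end{equation}
Use square brackets for functions of $\xi=t-r$ and $\eta=t+r$, so that $\partial_\eta\M=A^2/2$ and $\partial_\xi\M=-B^2/2$. Fix $\Lambda>1$, $0 \le \xi_0<\xi$ and $\eta_0>\Lambda\xi$. For $\Lambda\xi \le \eta \le \eta_0$ let
$$
\beta(\eta)=\M[\xi_0,\eta_0]-\M[\xi,\eta] \ge \frac12\int_{\xi_0}^{\xi}B[\xi',\eta]^2\,d\xi'.
$$
Here $r \simeq_\Lambda \eta$. Integrating the last inequality of (\ref{eq:AB}) in $\xi$ and using Cauchy-Schwarz, we get
$$
-\beta'(\eta)=\tfrac12A[\xi,\eta]^2 \le A[\xi_0,\eta]^2+C_\Lambda\,\xi\eta^{-2}\beta(\eta).
$$
Since $\int_{\Lambda\xi}^\infty \xi\eta^{-2}d\eta \le 1$, Gronwall's inequality gives
$$
0 \le \M[\xi_0,\eta_0]-\M[\xi,\Lambda\xi] \le C_\Lambda\big(2\M[\xi_0,\eta_0]-\M[\xi,\eta_0]-\M[\xi_0,\Lambda\xi]\big).
$$
If $t_*=0$, take $\xi_0=0$, let $\xi \to 0$, and then let $\eta_0 \to 0$. If $t_*=\infty$, let $\eta_0$, $\xi$, $\xi_0$ tend to $\infty$ in that order. Either way $\M[\xi,\Lambda\xi] \to \M_*$, which is (\ref{eq:ss}).

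\emph{Step 2.} Take $t_n \to t_*$ and consider the solutions $u(t_nt,t_nX)$ on $Q=[1,2]\times B_{1/2}$. We omit the index $n$. By (\ref{eq:ss}), for each $\sigma>0$ the integral of $e$ over $\sigma \le r \le 1/2$ tends to $0$ uniformly in $t$. The same therefore holds for the integral of $re$ over $B_{1/2}$.

Let $\zeta(r)$ be a cutoff with $0 \le \zeta \le 1$ that equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. By the last remarks, the terms at $t=1,2$ and those containing $\zeta'$ tend to $0$ in the next three computations. Testing (\ref{eq:mom}) with $\zeta X$, and using $S^{11}+S^{22}=|u_t|^2$, gives $u_t \to 0$ in $L^2(Q)$. By (\ref{eq:hardy}), also $\chi_r, \chi/r \to 0$ in $L^2(Q)$. Testing the second equation of (\ref{eq:sys}) with $\zeta\chi$ then gives $\chi_t \to 0$ in $L^2(Q)$. Finally, testing the first with $\zeta f$ gives
\begin{equation} \label{eq:ff}
\iint_Q\zeta\Big(f_r^2+\frac{k^2f^2(1-2f^2)}{r^2}\Big) \to 0.
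\end{equation}

\emph{Step 3.} Suppose $\M_*>0$. By Step 2, the set of $t \in [1,2]$ with $\max_{r \le 1/2}|f| \ge 1/2$ has measure bounded below for large $n$, since otherwise $\iint_Q \zeta e \to 0$ along a subsequence. By the Hardy-Littlewood maximal inequality, this set contains a time $s_n$, bounded away from $1$ and $2$, at which the maximal function of $t \mapsto \int_{B_{1/2}}|\phi_t|^2$ tends to $0$. Choose $r_n \le 1/2$ with $|f(s_n,r_n)| \ge 1/2$. Then $r_n \to 0$, because the energy on fixed annuli tends to $0$.

The functions $\phi(s_n+r_nt,r_nr)$, $|t| \le 1$, have bounded energy, and their time derivatives tend to $0$ in $L^2_{\rm loc}$. Along a subsequence, their first components converge locally uniformly on $r>0$ to a function $f_\infty(r)$ with
$$
(r\partial_r)^2f_\infty=k^2(f_\infty-2f_\infty^3), \qquad \int_0^\infty\big((rf_\infty')^2+f_\infty^2\big)\frac{dr}{r}<\infty,
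$$
and $1/2 \le \sup|f_\infty|<1$. The quantity $(rf_\infty')^2-k^2f_\infty^2(1-f_\infty^2)$ is constant, and so it is zero. Also $f_\infty$ vanishes at $0$ and $\infty$. At a maximum of $|f_\infty|$ we thus get $|f_\infty| \in \{0,1\}$, a contradiction.
\end{proof}

\subsection{Global existence and scattering}

The function $\psi=\sqrt r\,\phi$ satisfies
\begin{equation} \label{eq:psi}
\psi_{tt}-\psi_{rr}+\frac{\mathsf{c}\,\psi}{r^2}=J, \qquad J=\frac{2kf}{\sqrt r}\Big(\chi_t+\frac{kf^2}{r},\,-f_t\Big),
\end{equation}
where $\mathsf{c}=\operatorname{diag}(k^2-\frac14,\frac34)$.

\begin{lem} \label{lem:holder}
If $T<\infty$, then $r^{-1/4}|\phi|$ is bounded on $[0,T)\times(0,\infty)$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be small. By Proposition~\ref{prop:nc} there are $t_0<T<T_1$ with $\M(t_0,T_1-t_0) \le \varepsilon^2$. Since $\phi$ is bounded, and is $O(r)$ for $t \le t_0$, it suffices to prove a bound on $K=\{t_0 \le t \le T',\ r \le T_1-t\}$ that is uniform in $T'<T$. By (\ref{eq:AB}), $|\phi| \lesssim \varepsilon$ on $K$, and $\int B^2dr \le \varepsilon^2$ on each segment $t+r=\text{const}$ in $K$.

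Let $\alpha=\psi_t+\psi_r$, and consider the finite numbers
$$
N_1=\sup_K r^{-1/4}|\phi|, \qquad N_2=\sup_K r^{1/4}|\alpha|.
$$
Since $|\psi_t|+|\phi|/\sqrt r \lesssim |\alpha|+B$, we have
\begin{equation} \label{eq:J}
|J| \lesssim r^{-1}|\phi|(|\alpha|+B) \lesssim \varepsilon N_2r^{-5/4}+N_1r^{-3/4}B.
\end{equation}
Below, $C_0$ may depend on $t_0$, $T_1$ and the solution at time $t_0$, while $C$ does not. Integrating $(\partial_t-\partial_r)\alpha=J-\mathsf{c}\,\psi/r^2$ along $t+r=\text{const}$ gives
\begin{equation} \label{eq:N2}
N_2 \le C_0+C(N_1+\varepsilon N_2).
\end{equation}

To bound $N_1$, apply Poisson's formula to $fe^{ik\omega}$ and $\chi e^{i\omega}$. Each component of $\psi(t,r_0)$ is a linear contribution of size at most $C_0r_0^{3/2}$, plus
$$
\int_{t_0}^t\int_0^\infty\kappa(\mu)J(t',r)\,dr\,dt', \qquad \mu=\frac{(t-t')^2-r^2-r_0^2}{2rr_0}.
$$
Here, with $j=k$ or $j=1$ according to the component,
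$$
\kappa(\mu)=\frac{1}{2\sqrt2\,\pi}\int_{\{|\omega|<\pi,\ \mu+\cos\omega>0\}}\frac{\cos j\omega}{\sqrt{\mu+\cos\omega}}\,d\omega.
$$
This kernel vanishes for $\mu<-1$, and is bounded except for a logarithmic singularity at $\mu=1$. It is $O(\mu^{-3/2})$ at infinity, because $\cos j\omega$ has mean zero. So $|\kappa(\mu)| \lesssim |\mu-1|^{-7/8}$.

Write $t-t'=r+\nu r_0$, so that $\nu$ labels the segments $t'+r=\text{const}$. On the support of $\kappa$ we have $\nu \ge -1$, and
$$
\mu-1=(\nu-1)\Big(1+\frac{(\nu+1)r_0}{2r}\Big).
$$
Hence, for fixed $\nu$,
$$
\|\kappa\, r^{-5/4}\|_{L^1(dr)}+\|\kappa\, r^{-3/4}\|_{L^2(dr)} \lesssim r_0^{-1/4}|\nu-1|^{-7/8}(\nu+1)^{-1/4}.
$$
The right side is integrable over $\nu>-1$, and $dr\,dt'=r_0\,dr\,d\nu$. By (\ref{eq:J}), $N_1 \le C_0+C\varepsilon(N_1+N_2)$. For small $\varepsilon$, this and (\ref{eq:N2}) bound $N_1$ uniformly in $T'$.
\end{proof}

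\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
\emph{Global existence.} Suppose $T<\infty$. Constants may now depend on $u$. Let $I=[T-\tau,T']$, with $\tau$ small and $T-\tau/2 \le T'<T$. Set
$$
H=|\psi_{tt}|^2+|\psi_{tr}|^2+|\psi_t|^2/r^2, \qquad \mathcal{H}=\int_I\int_0^\infty r^{-3/4}H\,dr\,dt<\infty.
$$
Differentiate (\ref{eq:psi}) in $t$, and use the multipliers $\psi_{tt}$ and $\varrho\,\psi_{tr}$, where $\varrho=\min\{r/\tau,1\}^{1/4}$. There are no spatial boundary terms, since $\psi_t$ is $O(r^{3/2})$ and has bounded support. The second multiplier, of Morawetz type, produces the non-negative density
$$
\tfrac12\varrho'(|\psi_{tt}|^2+|\psi_{tr}|^2)-\tfrac12(\varrho/r^2)'\,\psi_t \cdot \mathsf{c}\,\psi_t.
$$
This controls $\tau^{-1/4}r^{-3/4}H$ for $r<\tau$. For $r \ge \tau$ the weight $\tau^{-1/4}r^{-3/4}$ is at most $1/|I|$. We obtain
\begin{equation} \label{eq:mor}
\sup_I\int H\,dr+\tau^{-1/4}\mathcal{H} \le C_\tau+C\int_I\int_0^\infty|J_t|H^{1/2}\,dr\,dt,
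\end{equation}
with $C$ independent of $\tau$, and both constants independent of $T'$.

Now $|J_t| \lesssim r^{-1}|\phi|H^{1/2}+r^{-1/2}|\phi_t|^2$. For fixed $r$, the Gagliardo-Nirenberg inequality in $t$ gives
$$
\|\phi_t\|_{L^4(I)}^2 \lesssim \|\phi\|_{L^\infty(I)}\|\phi_{tt}\|_{L^2(I)}+\tau^{-3/2}\|\phi\|_{L^\infty(I)}^2.
$$
By Lemma~\ref{lem:holder}, therefore, $\|J_t\|_{L^2(I)} \le Cr^{-3/4}\|H^{1/2}\|_{L^2(I)}+C_\tau$. As $J$ has bounded support, the last term of (\ref{eq:mor}) is at most $C\mathcal{H}+C_\tau\mathcal{H}^{1/2}$. Fixing $\tau$ small, we see that $\int H\,dr$ stays bounded as $t \to T$.

Since $g_{tt}=\chi_{tr}+\chi_t/r$, this bounds $\|u_{tt}\|$. Also $r^{-3/4} \in L^{5/2}_{\rm loc}(\R^2)$. By (\ref{eq:cmc}) and Lemma~\ref{lem:holder},
$$
\|\nabla^2u\| \lesssim 1+\|r^{-3/4}\nabla u\| \lesssim 1+\|\nabla u\|_{L^{10}} \lesssim 1+\|\nabla^2u\|^{4/5}.
$$
This contradicts (\ref{eq:cont}), so $T=\infty$.

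\emph{Scattering.} Let the data be supported in $B_{R_0}$, and fix $R>0$. For $t$ large and $r \ge t-R$, integrating $f_r$ from $r$ to $t+R_0$ gives $|f| \le C_Rt^{-1/2}$. Hence $|u_x \wedge u_y| \le C_Rt^{-3/2}|\nabla u|$ there, and so $\mathbf{1}_{r>t-R}\,u_x \wedge u_y \in L^1_tL^2_X$. Solve (\ref{eq:cmc}) with the right side truncated in this way, and with the data of $u$. The solution scatters, and by finite speed of propagation it equals $u$ on $r>t-R$.

Thus on $r>t-R$, $\partial u$ has the asymptotics of Proposition~\ref{prop:rad} with some field $\mathcal{R}_R$. The restrictions of the $\mathcal{R}_R$ to $(-R,\infty)\times\mathbb{S}^1$ are consistent, and their norms are bounded in terms of $\sup_t\|\partial u\|$. So they define one $\mathcal{R} \in L^2(\R\times\mathbb{S}^1)$. Let $u_L$ be the linear wave with this field. Then $\partial(u-u_L) \to 0$ in $L^2(r>t-R)$ for every $R$. By Propositions~\ref{prop:nc} and~\ref{prop:rad},
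$$
\lim_{R \to \infty}\limsup_{t \to \infty}\int_{r<t-R}\big(|\partial u|^2+|\partial u_L|^2\big)=0.
$$
Hence $u$ scatters.
\end{proof}

\subsection{The dichotomy and its limits}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Write $u(t,X)=U((x+iy)^k)$, with $U$ $1$-equivariant. Then $\|\nabla u\|^2=k\|\nabla U\|^2$ and $V(u)=kV(U)$. With $\sigma=\|\nabla u\|^2/(8\pi k)$,
$$
E=\frac12\|u_t\|^2+kD(U)+\frac{4\pi k}{3}(3\sigma-2\sigma^{3/2}).
$$
The last bracket attains its maximum $1$ at $\sigma=1$. By Lemma~\ref{lem:conc}, $\sigma$ never equals $1$.

Let $\Gamma_k=8\pi k|\sigma-1|$. We claim that $\liminf_{t \to T}\Gamma_k>0$. This is clear if $E<4\pi k/3$, so let $E=4\pi k/3$. By (\ref{eq:mom}) and (\ref{eq:lev}), the function
$$
M=\operatorname{sgn}(\sigma-1)\int u_t \cdot (2u+5X\cdot\nabla u)
$$
satisfies $M'=\Gamma_k$. Suppose $\Gamma_k(t)$ is small and $u(t)$ is supported in $B_R$. Then $\|u_t\|^2+D(U) \lesssim \Gamma_k^2$. Apply Lemma~\ref{lem:conc} to $U$. Since $|\nabla U|$ is radial, its weighted gradient bound also holds with $X_0=0$, and it gives $\int r^{2k}|\nabla u|^2 \lesssim R^{2k}\Gamma_k$. By H\"older's inequality,
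\begin{equation} \label{eq:spread}
\|u\| \le \|r\nabla u\| \lesssim R\,\Gamma_k^{1/(2k)}, \qquad |M| \lesssim R\,\Gamma_k^{1+1/(2k)}.
\end{equation}
If $T=\infty$, the claim follows from Lemma~\ref{lem:ode} with $R=R_0+t$. Suppose $T<\infty$ and $\Gamma_k(t_n) \to 0$ with $t_n \to T$. By (\ref{eq:spread}), $\partial u(t_n) \to 0$ in $L^2$ outside any neighborhood of the origin. Lemma~\ref{lem:ext}, applied backward from $t_n$, shows that $u(t)$ is supported in $B_{T-t}$ for all $t$. Lemma~\ref{lem:ode} with $R=T-t$ then gives a contradiction. This proves the claim.

If $\sigma>1$ and $T=\infty$, Proposition~\ref{prop:key} with $v=0$ gives $6E \ge \liminf\|\nabla u\|^2>8\pi k$, which is false. So $T<\infty$ in this case.

If $\sigma<1$, the claim gives $\sup_t\sigma<1$. Consider a time with $\rho=\|f\|_{L^\infty} \ge 1/2$, so that $\|\nabla u\|^2 \ge 4\pi k\rho^2 \ge \pi k$. By (\ref{eq:iso}), $3|V(u)| \le \sqrt\sigma\,\|\nabla u\|^2$. Hence the energy of the data $(\mu u,0)$ has derivative at least $2c_1\mu$ for $0 \le \mu \le 1$, with $c_1>0$ independent of $t$. That energy is thus at most $4\pi k/3-c_1(1-\mu^2)$. Applying (\ref{eq:Eeq}) and (\ref{eq:bog}) to $(\mu u,0)$, we get
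$$
c_1(1-\mu^2) \le \frac{4\pi k}{3}(1-\mu^2\rho^2)^{3/2} \quad \text{for } 0 \le \mu \le \min\{1,1/\rho\}.
$$
The choice $\mu=1/\rho$ excludes $\rho>1$. For a fixed $\mu<1$ close enough to $1$, the inequality fails at $\rho=1$, and hence for all $\rho$ near $1$. So $\sup_t\rho<1$, and Theorem~\ref{thm:cyl} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(a) Let $e_3=(0,0,1)$. Cut off $\mu(W-e_3)$ at a large radius, with $\mu<1$ close to $1$. This gives a $1$-equivariant $\bar u \in C_c^\infty$, supported in some $B_{R_0}$, with $\sup|f|<1$ and $\|\nabla\bar u\|^2>8\pi-\varepsilon$, such that $(\bar u,0)$ has energy $\bar E<4\pi/3$.

Take $h \in C_c^\infty(0,1)$ with $2\pi\int (h')^2=\varepsilon$. For large $L$, let $\gamma$ be the linear wave with the same initial data as $r^{-1/2}h(r-t-L)$. The d'Alembertian of the latter function is $-\frac14r^{-5/2}h(r-t-L)$, which is $O(1/L)$ in $L^1_tL^2_X$. So the energy of $\gamma$ in $r \le R_0+t$ is $O(L^{-2})$ for all $t \ge 0$.

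Let $u$ have data $(\bar u+\gamma(0)e_3,\gamma_t(0)e_3)$. As $L \to \infty$, $E \to \bar E+\varepsilon$ and $\|\nabla u_0\|^2 \to \|\nabla\bar u\|^2+\varepsilon$, so the required inequalities hold for large $L$. On $r>R_0+t$ we have $u=\gamma e_3$, since $\gamma e_3$ solves (\ref{eq:cmc}). By (\ref{eq:Eeq}), the left side of (\ref{eq:bog}) is therefore at most $\bar E+O(L^{-2})<4\pi/3$ at all times. By continuity $\|f(t)\|_{L^\infty}$ stays below a constant less than $1$, and Theorem~\ref{thm:cyl} applies.

(b) For $1/2<v<1$ we have $E_v/P_v=(1+2v^2)/(3v)<1$, while $\|\partial W_v\|^2=8\pi s \to 0$ as $v \to 1$. Approximating the data of $W_v$, we find data in $C_c^\infty$ with $\|\partial u(0)\|<\varepsilon$ and $E<|P|$.

On the other hand, $V(u_L(t)) \to 0$ for every finite energy linear wave. For $C_c^\infty$ data this follows from the decay of $\|u_L(t)\|_{L^\infty}$, and in general it follows by density. So a solution that scatters has $E=\lim\frac12\|\partial u\|^2 \ge |P|$, and ours does not scatter.
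\end{proof}

\end{document}
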